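\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Almost positive curvature and maximal symmetry rank]{Almost Positive Curvature and Maximal Symmetry Rank in Dimensions Six and Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Grove--Searle classification of positively curved manifolds of maximal symmetry rank survives when the curvature may vanish on part of the manifold. This was known up to dimension five. We show that a closed, simply connected $6$-manifold with almost positive sectional curvature, positive Ricci curvature and an effective isometric $T^3$-action is equivariantly diffeomorphic to $S^6$ or $\CP^3$. The candidate $S^3\times S^3$ is excluded by a local obstruction, which forces flat planes on an open set near an isolated singular orbit. In dimension seven, quasipositive curvature and $T^4$-symmetry leave only $S^7$.
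\end{abstract}

\maketitle

\section{Introduction}

One of the first results of the symmetry program in positive curvature is the maximal symmetry rank theorem of Grove and Searle \cite{GS}. A torus acting effectively and isometrically on a closed, positively curved $n$-manifold has rank at most $\lfloor (n+1)/2\rfloor$. If equality holds and the manifold is simply connected, it is a sphere or a complex projective space. The proof begins with Berger's theorem on zeros of Killing fields \cite{Be}, which leads to a circle with a fixed component of codimension two. Concavity of the distance from that component then determines the manifold.

Two classes lie between positive and nonnegative curvature. A nonnegatively curved metric is \textit{quasipositively curved} if all planes at some point have positive curvature, and \textit{almost positively curved} if such points are dense. Wilking's examples \cite{Wil} show that these classes are strictly larger than the positively curved one. He also observed that the rank bound $\lfloor (n+1)/2\rfloor$ is local, and so holds in both (see \cite{GG}). Galaz-Garc\'ia \cite{GG} raised the problem of classifying the manifolds that attain the bound. He solved it in dimensions four and five, where the answer is again $S^4$, $\CP^2$ and $S^5$.

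In those dimensions the orbit space has boundary for topological reasons. Dimension six is the first in which it need not, and Berger's theorem is no longer available to supply one. The test case is $S^3\times S^3$. It carries nonnegatively curved $T^3$-invariant metrics with positive second intermediate Ricci curvature, whose orbit space has no boundary (see \cite{Mo}). Moreover, following the construction of Brendle and Hung on $S^2\times S^2$ \cite{BH}, Guo, Fang and Lu \cite{GFL} have announced a positively curved metric on $S^3\times S^3$. Thus one should not expect to exclude it on topological grounds. We prove the following.

\begin{mtheorem}
Let $M^n$ be a closed, simply connected Riemannian manifold with an effective isometric action of a torus of rank $\lfloor (n+1)/2\rfloor$.
\begin{enumerate}
\item[(a)] If $n=6$ and $M$ has almost positive sectional curvature and positive Ricci curvature, then $M$ is equivariantly diffeomorphic to $S^6$ or $\CP^3$ with a linear action.
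\item[(b)] If $n=7$ and $M$ has quasipositive curvature, then $M$ is equivariantly diffeomorphic to $S^7$ with a linear action.
\end{enumerate}
\end{mtheorem}

This does not solve the classification problem in full. Dimensions $n\geq 8$ are not treated. In dimension six, we do not remove the Ricci hypothesis or weaken almost positive to quasipositive curvature.

Part (b) follows quickly from the work of Escher and Searle \cite{ES21} in nonnegative curvature. The substance lies in part (a), where the Ricci hypothesis is used at a single point. Near an isolated singular orbit, nonnegative curvature forces a certain cone in the Lie algebra of the torus to be polyhedral. From the planes bounding this cone we obtain a Killing field whose length is constant to second order. We then perturb this field so that it becomes parallel along geodesics, and these geodesics fill an open set. Two familiar ideas enter: Berger's study of a Killing field at a minimum of its length, and Wilking's use of the Gauss equation on flat orbits.

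Section \ref{Pre} collects what we need about Killing fields, orbit spaces and nonnegative curvature. In Section \ref{Str} we prove (b) and reduce (a) to the study of an isolated orbit. The algebra at that orbit is worked out in Sections \ref{Inf} and \ref{Cone}, and the flat planes are produced in Section \ref{Flat}.

\section{Preliminaries} \label{Pre}

Throughout, metrics are smooth and $\sec\geq 0$. A torus $T$ acts effectively and isometrically on $M$, and we identify its Lie algebra $\ft$ with the corresponding space of commuting Killing fields. We write $T_p$ for the isotropy group at $p$ and $M^*=M/T$ for the orbit space. Equivariance is understood up to an automorphism of $T$. Our sign convention makes $R(u,v,v,u)$ the sectional curvature of an orthonormal pair.

\subsection{Killing Fields} \label{KF}
For $X,Y\in\ft$ and any tangent vector $w$, we have the standard identities
\begin{gather}
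\tfrac12\Hess |X|^2(w,w)=|\nabla_wX|^2-R(w,X,X,w), \label{hess}\\
w\ip{X}{Y}=2\ip{\nabla_wX}{Y}=-2\ip{\nabla_YX}{w}. \label{grad}
\end{gather}
Berger's argument applies \eqref{hess} at a minimum of $|X|^2$. We need a version for points that are minima only after a penalty is added. Its proof is a variant of the Rauch--Berger comparison.

\begin{lemma}[Flat Strip Lemma]
Let $W,Y_1,Y_2\in \ft$ and $x\in M$. Define a map $m=(m_1,m_2)$ by $m_j(y)=\ip{W}{Y_j}(y)-\ip{W}{Y_j}(x)$. Suppose that for some constant $C>0$ and all $y$ near $x$,
\begin{equation}\label{stable}
|W|^2(y)-|W|^2(x)\geq -C|m(y)|^2 .
\end{equation}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$ and $\nabla_{\gamma'(0)}W=0$. Then for small $|t|$, the field $W$ is parallel along $\gamma$, $m(\gamma(t))=0$, and $R(W,\gamma',\gamma',W)=0$.
\end{lemma}

\begin{proof}
It suffices to consider $t\geq 0$. Along $\gamma$, the field $W$ is a Jacobi field with $W'(0)=0$. Put
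\[
k=R(W,\gamma',\gamma',W)\geq 0,\qquad K(t)=\int_0^t k,\qquad I(t)=\int_0^tK .
\]
The Jacobi operator along $\gamma$ is nonnegative, and near $t=0$ its norm is at most some $\Lambda$. Hence $|W''|^2\leq \Lambda k$, and so $|W'(t)|^2\leq \Lambda tK(t)$. Since $(|W|^2)''=2|W'|^2-2k$ and $K$ is nondecreasing,
\[
(|W|^2)'(t)\leq (\Lambda t^2-2)K(t)\leq -K(t)
\]
for small $t$. Thus $|W|^2(t)-|W|^2(0)\leq -I(t)$.

On the other hand, \eqref{grad} gives $m_j'=2\ip{W'}{Y_j}$. So for some constant $C_1$,
\[
|m(\gamma(t))|^2\leq C_1t\int_0^t|W'|^2\leq C_1\Lambda t^2I(t).
\]
Now \eqref{stable} yields $I(t)\leq CC_1\Lambda t^2I(t)$. Therefore $I$ vanishes for small $t$, and so do $k$, $W'$ and $m$.
\end{proof}

\subsection{Orbit Spaces} \label{OS}
Let $M$ be closed. Then $M^*$ is an Alexandrov space of nonnegative curvature, and it is simply connected if $M$ is \cite[Corollary II.6.3]{Br}. Suppose $F\subset M$ is a component of codimension two of the fixed set of a circle in $T$. Then $F/T$ is a boundary stratum of $M^*$, which we call a \textit{face}.

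\begin{prop}
If $M$ is closed and quasipositively curved and $\dim M^*\geq 2$, then any two faces intersect.
\end{prop}

\begin{proof}
A compact, nonnegatively curved Alexandrov space with two disjoint boundary strata is isometric to the product of one of them with an interval. This is the simplest case of W\"orner's splitting theorem \cite{Wo}. So if two faces were disjoint, every point in the principal part of $M^*$ would carry a plane of zero curvature. By O'Neill's formula, its horizontal lifts would have zero curvature in $M$. This is impossible, since principal orbits are dense and the points of positive curvature form a nonempty open set.
\end{proof}

\subsection{Nonnegative Curvature} \label{NC}
For a product of spheres $Z$, let $T_Z$ be the product of the standard maximal tori of the rotation groups of the factors. We use the following classification.

\begin{theorem}[Wiemeler \cite{Wie}, Escher--Searle \cite{ES21}]
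Let $T^k$ act effectively and isometrically on a closed, simply connected, nonnegatively curved manifold $M^n$. Suppose that either $n=2k$ and the action has a fixed point, or $(n,k)=(7,4)$. Then there are a product $Z$ of spheres of dimension at least three, and a subtorus $T'\subset T_Z$ acting freely on $Z$, such that $M$ is equivariantly diffeomorphic to $Z/T'$ with the action of $T_Z/T'$.
\end{theorem}

The first case is Wiemeler's classification of nonnegatively curved torus manifolds. The second is the seven-dimensional case of the Maximal Symmetry Rank Conjecture, proved in \cite{ES21}.

\section{Torus Actions of Maximal Rank} \label{Max}

In both cases of the Main Theorem the orbit space has dimension three. We first show that only one type of orbit can prevent the action from being linear. We then show that almost positive curvature is incompatible with such an orbit.

\subsection{Structure} \label{Str}

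\begin{definition}
An orbit $T(p)$ of a $T^3$-action on a $6$-manifold is an \textit{isolated torus} if $T_p$ is one-dimensional and its identity component fixes no nonzero vector normal to the orbit.
\end{definition}

\begin{theorem}[Structure Theorem]
Let $M^n$ be closed, simply connected and quasipositively curved, and let $T$ have rank $\lfloor (n+1)/2\rfloor$.
\begin{enumerate}
\item[(i)] If $n=7$, then $M$ is equivariantly diffeomorphic to $S^7$ with a linear action.
\item[(ii)] If $n=6$, then either $M$ is equivariantly diffeomorphic to $S^6$ or $\CP^3$ with a linear action, or some orbit is an isolated torus.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $n=7$, or that $n=6$ and there is a fixed point. Write $M=Z/T'$ as in Section \ref{NC}. A factor $S^d$ of $Z$ contributes $\lfloor d/2\rfloor$ to $\dim Z/T_Z=3$. So either $Z$ is $S^6$ or $S^7$, or $Z$ has a factor $S^3$. In the latter case the two coordinate circles of that factor give two disjoint faces, contrary to Section \ref{OS}. Hence $M$ is $S^6$, $S^7$, or the quotient $\CP^3$ of $S^7$ by a free linear circle action.

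It remains to show that, for $n=6$, there is a fixed point or an isolated torus. Assume there is neither. The group $T_p$ acts faithfully on the normal space to the orbit and preserves its orientation. If $\dim T_p$ is $0$, $1$ or $2$, then this normal space decomposes under the identity component of $T_p$ as
\[
\R^3,\qquad \C\oplus\R^2,\qquad \C\oplus\C\oplus\R,
\]
respectively. In each case the real summand is the fixed subspace, and $T_p$ acts on it by rotations. The local quotients are therefore homeomorphic to $\R^3$, $[0,\infty)\times\R^2$ and $[0,\infty)^2\times \R$. Thus $M^*$ is a compact, simply connected topological $3$-manifold, whose boundary is the union of the faces.

Any two faces meet, so $\partial M^*$ is empty or connected. In the second case it is a $2$-sphere. In both cases, Lefschetz duality gives $H^2(M^*;\mathbb{Z})=0$.

The orbits with two-dimensional isotropy form a family of disjoint circles in $\partial M^*$. The faces are the closures of the complementary regions, and the adjacency graph of these regions is a tree. Since any two faces meet, there are at most two of them. Consequently the identity components of all isotropy groups lie in one subtorus of dimension at most two. There are only finitely many isotropy groups, so some nontrivial character $\chi\colon T\to S^1$ is trivial on all of them.

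Then $M/\ker\chi\to M^*$ is a principal circle bundle, and it is trivial because $H^2(M^*;\mathbb{Z})=0$. A trivialization gives a $\chi$-equivariant map $M\to S^1$. This map has nonzero degree along the orbits of a suitable circle in $T$, which contradicts $\pi_1(M)=0$.
\end{proof}

This proves part (b) of the Main Theorem.

\subsection{The Normal Space of an Isolated Torus} \label{Inf}
For the rest of the paper, $n=6$, $T=T^3$, and $O=T(p)$ is an isolated torus. The arguments take place in a neighborhood of $O$.

Let $\ell\in \ft$ span the Lie algebra of $T_p$, and let $\nu$ be the normal space to $O$ at $p$. The orbit $O$ is a component of the zero set of $\ell$. So it is a totally geodesic flat torus, along which every $X\in \ft$ is parallel. The operators
\[
J_X=(\nabla X)_p,\qquad R_X=R(\,\cdot\,,X(p))X(p)
\]
therefore vanish on the tangent space of $O$ and preserve $\nu$. We regard them as operators on $\nu$. Note that $R_X\geq 0$ and $\tr R_X=\Ric(X(p),X(p))$.

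Each function $\ip{X}{Y}$ is $T$-invariant, so $p$ is a critical point of it. Define symmetric operators $H_{XY}$ on $\nu$ by
\begin{equation}\label{taylor}
\ip{X}{Y}(\exp_pv)=\ip{X}{Y}(p)+\ip{H_{XY}v}{v}+O(|v|^3),
\end{equation}
and put $H_X=H_{XX}$.

All these operators commute with $T_p$, hence with the invertible operator $J_\ell$. We give $\nu$ the complex structure $i=J_\ell(-J_\ell^2)^{-1/2}$, so that $\nu\cong\C^2$. Then $J_X=iA_X$, where $A_X$, $R_X$ and $H_{XY}$ are Hermitian, $A_\ell$ is positive definite, and $A_X$ commutes with $A_\ell$. We continue to write $\ip{\cdot}{\cdot}$ for the real inner product. By \eqref{hess} and the equation $\ell(p)=0$,
\begin{equation}\label{H}
H_X=A_X^2-R_X,\qquad H_{X+s\ell}=H_X+2sA_XA_\ell+s^2A_\ell^2 .
\end{equation}
In particular, $H_{X\ell}=A_XA_\ell$ and $H_\ell>0$.

Nonnegative curvature at points near $p$ imposes the following restriction. For $b=0$ it comes from the Gauss equation of the nearby flat orbits.

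\begin{lemma}
For all $X,Y\in\ft$ and $z,b\in\nu$,
\begin{equation}\label{key}
|J_Xb-H_{XY}z|^2\geq \ip{H_Xb}{b}+2\ip{J_YH_Xz}{b}+\ip{H_Xz}{H_Yz}.
\end{equation}
\end{lemma}

\begin{proof}
We work at the point $\exp_p(\varepsilon z)$, and identify its tangent space with that at $p$ by parallel transport. Let $h=\frac12|X|^2$ and $w=Y+\varepsilon b$. By \eqref{grad} and \eqref{taylor},
\begin{gather*}
\nabla h=\varepsilon H_Xz+O(\varepsilon^2),\qquad \nabla_YY=-\varepsilon H_Yz+O(\varepsilon^2),\\
\nabla_wX=\varepsilon(J_Xb-H_{XY}z)+O(\varepsilon^2).
\end{gather*}
Since $h$ is invariant, $\nabla_Y\nabla h=\nabla_{\nabla h}Y$. Therefore
\begin{align*}
\Hess h(Y,Y)&=-\ip{\nabla_YY}{\nabla h}=\varepsilon^2\ip{H_Yz}{H_Xz}+O(\varepsilon^3),\\
\Hess h(Y,b)&=\ip{\nabla_{\nabla h}Y}{b}=\varepsilon\ip{J_YH_Xz}{b}+O(\varepsilon^2),\\
\Hess h(b,b)&=\ip{H_Xb}{b}+O(\varepsilon).
\end{align*}
By \eqref{hess} and $\sec\geq 0$, we have $|\nabla_wX|^2\geq \Hess h(w,w)$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$.
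\end{proof}

\subsection{The Cone $\KK$} \label{Cone}
Consider the closed semialgebraic cone
\[
\KK=\{X\in\ft\ :\ A_X\geq 0,\ H_X\geq 0\}.
\]
If $X\in \KK$ and $s>0$, then \eqref{H} shows that $A_{X+s\ell}$ and $H_{X+s\ell}$ are positive definite. So $X+s\ell$ is an interior point of $\KK$. For arbitrary $X$, the vector $X+s\ell$ lies in $\KK$ when $s\gg0$ and outside it when $s\ll0$. Hence
\[
\sigma(X)=\min\{s\ :\ X+s\ell\in\KK\}
\]
is a continuous, positively homogeneous, semialgebraic function, and $\partial\KK=\{\sigma=0\}$. The operator $H_X$ is singular for $X\in\partial\KK$. Indeed, $H_X>0$ implies $A_X^2>0$, which would make $X$ an interior point.

\begin{lemma}[Polygon Lemma]
The set $\partial\KK$ is covered by finitely many planes $P_1,\dots,P_N$ through the origin, each of which contains a nonempty open sector lying in $\partial \KK$. For each $j$ there is a vector $z_j\neq 0$ with $H_Xz_j=0$ for all $X\in P_j$.
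\end{lemma}

\begin{proof}
Fix a plane in $\ft$ complementary to $\R\ell$. Then $\partial \KK$ is the cone over the closed curve traced by $X+\sigma(X)\ell$, as $X$ runs over the unit circle of that plane. This curve is semialgebraic. After removing finitely many points, it therefore consists of finitely many real analytic arcs, on each of which $H_X$ has constant rank (see \cite{BCR}). Let $X(t)$ be such an arc.

\begin{claim}
Some fixed vector $z\neq0$ satisfies $H_{X(t)}z=0$ for all $t$.
\end{claim}

This is clear if $H_{X(t)}=0$. Otherwise the kernel of $H_{X(t)}$ is a complex line, spanned by a smooth vector $z(t)$. Write $X=X(t)$, $Y=X'(t)$ and $u=H_{XY}z$. Differentiating $H_Xz=0$ gives
\[
2u+H_Xz'=0,
\]
so $u\perp\C z$. If $J_Xw=0$, then $\ip{H_Xw}{w}=-\ip{R_Xw}{w}\leq 0$, and hence $w\in \C z$. It follows that the image of $J_X$ contains $(\C z)^\perp$, and we may choose $b$ with $J_Xb=u$.

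For this $b$, inequality \eqref{key} reads $0\geq\ip{H_Xb}{b}$. Thus $b\in\C z$, and $u=\zeta A_Xz$ for some $\zeta\in\C$. Since $u\perp \C z$, we get $\zeta\ip{A_Xz}{z}=0$. As $A_X\geq 0$, this forces $u=0$. So $H_Xz'=0$, which means that the line $\C z$ is constant. The claim follows.

The quadratic form $q(X)=\ip{H_Xz}{z}$ vanishes on the arc, and $q(\ell)>0$. Suppose $q$ were nondegenerate. By B\'ezout's theorem, every quadratic form vanishing on the arc would be a multiple of $q$. So we would have $H_Xz=q(X)w$ for a fixed $w\neq 0$ and all $X\in\ft$. Taking $b=0$ in \eqref{key} then gives
\[
q(X,Y)^2\geq q(X)q(Y)\qquad\text{for all } X,Y\in\ft .
\]
This is impossible, because a nondegenerate form on $\R^3$ is definite on some plane.

Hence $q$ is degenerate, and its zero set lies in the union of two planes. The arc is analytic, so it lies in one of them, and it spans an open sector there. The polynomial $X\mapsto H_Xz$ vanishes on this sector, hence on the whole plane.
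\end{proof}

The next lemma is the only place where the Ricci curvature enters.

\begin{lemma}[Corner Lemma]
Suppose $\Ric(w,w)>0$ for all nonzero $w$ tangent to $O$ at $p$. Then there are a basis $X,Y_1,Y_2$ of $\ft$ and complex linear coordinates $(v_1,v_2)$ on $\nu$ such that
\[
H_X=0,\qquad \ip{H_{XY_1}v}{v}=|v_1|^2,\qquad \ip{H_{XY_2}v}{v}=|v_2|^2 .
\]
\end{lemma}

\begin{proof}
The hypothesis says that $R_X\neq 0$ whenever $X\notin\R\ell$. Since $H_\ell>0$, no $P_j$ contains $\ell$. So we can write $P_j=\ker\varphi_j$, where $\varphi_j$ is a linear form with $\varphi_j(\ell)=1$.

The forms $\varphi_j$ span $\ft^*$. To see this, note that for each $X$ the number $\sigma(X)$ equals one of the numbers $-\varphi_j(X)$. If $X\neq 0$ were killed by all the $\varphi_j$, then both $X$ and $-X$ would lie in $\KK$. This gives $A_X=0$, hence $-R_X=H_X\geq 0$, hence $R_X=0$. That is a contradiction, since $X\notin\R\ell$.

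After renumbering, we may use $x_j=\varphi_j$, $j=1,2,3$, as coordinates on $\ft$. Then $\ell=(1,1,1)$. Let $h_{jk}(X)$ be the Hermitian product of $H_Xz_j$ and $z_k$. This is a quadratic form divisible by $x_j$ and by $x_k$, and $h_{jj}(\ell)>0$. A nonzero quadratic form is not divisible by $x_1x_2x_3$, so the three lines $\C z_j$ do not all coincide.

It suffices to find $X$ with $H_X=0$ such that the operators $H_{XY}$, $Y\in\ft$, give all real diagonal Hermitian forms in the basis $z_1,z_2$. Indeed, we then take $(v_1,v_2)$ to be the coordinates in this basis and choose $Y_1,Y_2$ accordingly. The vectors $X,Y_1,Y_2$ are automatically independent. Note that $2H_{XY}$ is the derivative of $H$ at $X$ in the direction $Y=(y_1,y_2,y_3)$.

\smallskip
\noindent\textit{Case 1: the three lines are distinct.} Scale the vectors so that $z_1+z_2+z_3=0$. For $j\neq k$ we have $h_{jk}=c_{jk}x_jx_k$ with constants $c_{jk}$, and therefore
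\[
h_{jj}=-x_j\sum_{k\neq j}c_{jk}x_k .
\]
So the $c_{jk}=c_{kj}$ are real, and for each $j$ some $c_{jk}$ is nonzero. Hence at least two of $c_{12},c_{13},c_{23}$ are nonzero. After renumbering, these are $c_{13}$ and $c_{23}$. For $X=(0,0,1)$ we then have $H_X=0$, and $2H_{XY}$ has matrix $\operatorname{diag}(-c_{13}y_1,-c_{23}y_2)$, as required.

\smallskip
\noindent\textit{Case 2: two of the lines coincide.} We may assume that $z_3=z_1$ and that $z_1,z_2$ are independent. Then $h_{12}$ is divisible by $x_1x_2x_3$, so
\[
h_{11}=ax_1x_3,\qquad h_{12}=0,\qquad h_{22}=x_2\psi,
\]
where $a>0$ and $\psi$ is a linear form. If $\psi(0,0,1)\neq0$, take $X=(0,0,1)$. Then $H_X=0$, and $2H_{XY}$ has matrix $\operatorname{diag}(ay_1,\psi(X)y_2)$, as required. The case $\psi(1,0,0)\neq 0$ is symmetric.

It remains to exclude $h_{22}=\beta x_2^2$, where necessarily $\beta=|A_\ell z_2|^2$. Let $X$ belong to an open sector of $P_2$ contained in $\KK$. Then $A_XA_\ell\geq 0$, and
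\[
\ip{A_XA_\ell z_2}{z_2}=\ip{H_{X\ell}z_2}{z_2}=\beta\, x_2(X)=0 .
\]
So $A_Xz_2=0$, and by linearity this holds on all of $P_2$. Hence $A_Xz_2=x_2A_\ell z_2$ for every $X\in\ft$. Now \eqref{H} gives $\ip{R_Xz_2}{z_2}=0$, that is, $R_Xz_2=0$ for every $X$.

Choose $X\in P_2$ with $x_1x_3>0$. Then $h_{11}(X)>0$, so $A_X\neq0$ and $\ker A_X=\C z_2$. Since $A_\ell$ commutes with $A_X$, the vector $z_2$ is an eigenvector of $A_\ell$. Then $h_{12}(\ell)=0$ shows that $z_1\perp \C z_2$. Thus all the $A_X$ and $R_X$ are diagonal in the basis $z_1,z_2$. Write $A_Xz_1=\lambda(X)z_1$ with $\lambda$ linear, and choose $X\neq 0$ with $\lambda(X)=x_1(X)=0$. Then $X\notin\R\ell$, and
\[
\ip{R_Xz_1}{z_1}=|A_Xz_1|^2-h_{11}(X)=0 .
\]
So $R_X=0$, a contradiction.
\end{proof}

\subsection{Flat Planes} \label{Flat}
We can now prove the local obstruction.

\begin{theorem}
Let $T^3$ act effectively and isometrically on a $6$-manifold with $\sec\geq0$, and let $O$ be an isolated torus. Suppose that the Ricci curvature is positive on nonzero vectors tangent to $O$. Then every neighborhood of $O$ contains a nonempty open set, each point of which carries a plane of zero curvature.
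\end{theorem}

\begin{proof}
Take $X,Y_1,Y_2$ and $(v_1,v_2)$ from the Corner Lemma. Since $H_X=0$ and $X\neq0$, we have $X\notin\R\ell$, so $X(p)\neq0$. The group $T_p$ acts complex linearly on $\nu$ and preserves $|v_1|$ and $|v_2|$. It therefore acts by rotating the two coordinates.

Define $T$-invariant functions
\begin{gather*}
f=|X|^2-|X(p)|^2,\qquad c_j=\ip{X}{Y_j}-\ip{X}{Y_j}(p),\\
B_{jk}=\ip{Y_j}{Y_k}-\ip{Y_j}{Y_k}(p).
\end{gather*}
By \eqref{taylor}, at the point $\exp_pv$ they satisfy
\begin{equation}\label{orders}
f=O(|v|^3),\qquad c_j=|v_j|^2+O(|v|^3),\qquad B=O(|v|^2).
\end{equation}

\smallskip
\noindent\textit{A minimization problem.} For small $\rho>0$, put $\delta=\rho^{3/2}$ and consider the compact tube
\[
U=T\cdot\{\exp_p(\rho v)\ :\ |v_1|\leq 2,\ |v_2|\leq 2\}.
\]
Let $r\in\R^2$ lie in the open disc of radius $1/4$ about $(1,1)$. For $y\in U$ and $s\in\R^2$, set
\[
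F(y,s)=f(y)+2s\cdot\big(c(y)-\rho^2r\big)-s\cdot\big(\delta-B(y)\big)s .
\]
For fixed $s$, the function $F(\cdot,s)$ differs from $|X+s_1Y_1+s_2Y_2|^2$ by a constant. When $\rho$ is small, $\delta-B\geq\delta/2$ on $U$. So we may define the smooth $T$-invariant function
\[
\Theta_r=\max_sF(\cdot,s)=f+(c-\rho^2r)\cdot(\delta-B)^{-1}(c-\rho^2r).
\]
By \eqref{orders}, as $\rho\to0$,
\begin{equation}\label{limit}
\rho^{-5/2}\,\Theta_r(\exp_p(\rho v))\longrightarrow (|v_1|^2-r_1)^2+(|v_2|^2-r_2)^2
\end{equation}
uniformly, together with all derivatives in $v$ and $r$.

Write $v_j=\sqrt{t_j}\,e^{i\theta_j}$, so that the limit in \eqref{limit} is $|t-r|^2$. Let $Q$ be the closed disc of radius $1/2$ about $(1,1)$ in the $t$-plane. For all sufficiently small $\rho$, uniformly in $r$, the following hold:
\begin{enumerate}
\item[(1)] The minimum of $\Theta_r$ on $U$ is attained only where $t$ lies in the interior of $Q$.
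\item[(2)] For fixed $\theta$, the function $\Theta_r$ has positive definite Hessian in $t\in Q$, and its minimum point $\tau(\theta,r)$ lies in the interior of $Q$.
\item[(3)] The map $\tau$ is smooth, and $\partial\tau/\partial r$ is invertible.
\end{enumerate}
Statement (3) follows from the implicit function theorem, because the mixed derivative of the limit in $t$ and $r$ is invertible.

The torus $\{t=\tau(\theta,r)\}$ in $\nu$ is invariant under $T_p$. By the slice theorem,
\[
S_r=T\cdot\{\exp_p(\rho v)\ :\ t=\tau(\theta,r)\}
\]
is a compact, connected $4$-dimensional submanifold of $M$. By (1) and (2), it contains every minimum point of $\Theta_r$.

\begin{claim}
For small $\rho$, every point of $S_r$ is a minimum point of $\Theta_r$ and carries a plane of zero curvature.
\end{claim}

Let $x$ be a minimum point, and let $s$ maximize $F(x,\cdot)$. Then
\[
s=(\delta-B(x))^{-1}(c(x)-\rho^2r)=O(\rho^{1/2}).
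\]
Put $W=X+s_1Y_1+s_2Y_2$. For small $\rho$ we have $W(x)\neq0$. Define $m$ as in the Flat Strip Lemma. The $s$-gradient of $F(y,s)$ vanishes at $y=x$, so it equals $2m(y)$. Thus for $e\in\R^2$,
\[
F(y,s+e)=F(y,s)+2e\cdot m(y)-e\cdot(\delta-B(y))e .
\]
Maximizing over $e$, we find
\begin{equation}\label{diff}
\Theta_r(y)-\Theta_r(x)=|W|^2(y)-|W|^2(x)+m(y)\cdot(\delta-B(y))^{-1}m(y).
\end{equation}
The left side is nonnegative near $x$. So \eqref{stable} holds with $C=2/\delta$.

In particular, $x$ is a critical point of $|W|^2$. By \eqref{grad}, the nonzero vector $W(x)$ lies in the kernel of $(\nabla W)_x$. This operator is skew-symmetric on a space of even dimension, so its kernel also contains a unit vector $u\perp W(x)$. Let $\gamma$ be the geodesic with initial velocity $u$. By the Flat Strip Lemma, the plane spanned by $u$ and $W(x)$ has zero curvature, and $|W|$ and $m$ are constant along $\gamma$ near $x$. By \eqref{diff}, these points of $\gamma$ are again minimum points of $\Theta_r$.

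We next check that $u$ is not tangent to the orbit of $x$. If it were, then $u=aW(x)+Y(x)$ for some $a\in\R$ and some nonzero $Y$ in the span of $Y_1,Y_2$. Then $\nabla_YW=0$ at $x$, and \eqref{grad} gives $d\ip{W}{Y}=0$ there. However,
\[
d\ip{W}{Y_j}=dc_j+\sum_k s_k\,dB_{jk}.
\]
Pull these two forms back by $v\mapsto\exp_p(\rho v)$ and divide by $\rho^2$. By \eqref{orders} and $s=O(\rho^{1/2})$, the results converge uniformly to $dt_1$ and $dt_2$ on the region $t\in Q$. So the two forms are independent at $x$ when $\rho$ is small, a contradiction.

The orbit of $x$ has dimension three. Hence the $T$-translates of a short piece of $\gamma$ form an immersed $4$-manifold through $x$. It consists of minimum points, so it lies in $S_r$ and contains a neighborhood of $x$ in $S_r$. The set of minimum points is therefore nonempty, open and closed in $S_r$. This proves the claim.

Finally, (3) shows that $(\theta,r)\mapsto(\tau(\theta,r),\theta)$ is a local diffeomorphism. The union of the submanifolds $S_r$ is thus open in $M$. It lies in $U$, which shrinks to $O$ as $\rho\to 0$.
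\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (b) is statement (i) of the Structure Theorem. Under the hypotheses of (a), the points at which all planes have positive curvature are dense. By the theorem just proved, no orbit is an isolated torus. Statement (ii) of the Structure Theorem then gives (a).
\end{proof}

\begin{rmk}
A closed, simply connected, nonnegatively curved $6$-manifold with an effective isometric $T^3$-action without fixed points is diffeomorphic to $S^3\times S^3$ \cite{ES19}. By the Structure Theorem, this is the only possible addition to the Grove--Searle list in dimension six, even in quasipositive curvature. Suppose such a quasipositively curved metric exists. Then the action has an isolated torus. At each isolated torus, either the Ricci curvature vanishes in a tangent direction, or there are open sets of points with flat planes arbitrarily close to it.
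\end{rmk}

\end{document}
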